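\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ler}{\mathcal{L}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Bes}{\mathfrak{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{\textbf{Lerner operators and dimension-free weighted bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
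\maketitle

\begin{abstract}
\noindent
We characterize the linear operators on $L^2(\R^d)$ which are bounded on $L^2_W$
for every operator-valued Muckenhoupt $A_2$-weight $W$, with a bound depending
only on the $A_2$-characteristic. They are exactly the operators that can be
approximated in the unweighted operator norm, within $O(\lambda^{-N})$ for every
$N$, by $\lambda$ times a normalized Lerner operator. No assumption is made on
the kernel. This gives a converse to the theorem of Limani and Pott on sparse
Lerner operators. Sufficiency rests on a self-improvement property of matrix
$A_2$-weights which is independent of the dimension, and necessity on a
construction of matrix weights by duality. As applications, we determine the
Fourier multipliers that satisfy dimension-free weighted bounds and obtain a
Schatten class obstruction for general kernels.
\end{abstract}

\section{Introduction}

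Let $\Dy$ be the standard dyadic grid of $\R^d$. All cubes have sides parallel to
the axes. We write $\ell(Q)$ for the sidelength of $Q$ and $\av{f}_Q$ for the
Lebesgue average of $f$ over $Q$. A collection $\Sp\subset\Dy$ is \emph{sparse}
if, for each $Q\in\Sp$, the cubes of $\Sp$ strictly inside $Q$ cover at most half
of $Q$. Given functions $\psi_Q,\varphi_Q$ supported on $Q$ and bounded by $1$,
one forms the \emph{sparse Lerner operator}
\begin{equation}\label{sparse}
T^{\Sp}_{\psi,\varphi}f=\sum_{Q\in\Sp}\psi_Q\av{\varphi_Qf}_Q .
\end{equation}
Since the work of A.~Lerner \cite{Ler13}, domination by such operators has been
the standard route to weighted inequalities.

We are concerned with weights acting on a separable Hilbert space $\Hil$, with
inner product $(\cdot|\cdot)$. An \emph{operator-valued weight} is a function $W$
on $\R^d$ whose values are positive invertible operators on $\Hil$, and for which
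$W^{\pm1}$ are weakly locally integrable. Its Muckenhoupt characteristic is
\[
[W]_{A_2}=\sup_Q\big\|\av{W}_Q^{1/2}\av{W^{-1}}_Q^{1/2}\big\|^2,
\]
where $Q$ runs over all cubes. The norm of $L^2_W$ is given by
$\|f\|_W^2=\int(Wf|f)$. A bounded operator $T$ on the scalar space $L^2(\R^d)$
acts on $\Hil$-valued functions as $T\otimes1$, and we denote this extension by
$T$ as well. Its norm $\|T\|_W$ on $L^2_W$ is the least constant in
\[
|(Tf|g)_{L^2}|\le\|T\|_W\|f\|_W\|g\|_{W^{-1}},\qquad f,g\in L^\infty_0\otimes\Hil,
\]
where $L^\infty_0$ is the space of bounded functions with compact support. The
symbol $\|T\|$ always means the unweighted norm. For $K\ge1$ put
\[
\Nm_K(T)=\sup\{\|T\|_W:\ [W]_{A_2}\le K\}.
\]
We call $T$ \emph{dimension-free} if $\Nm_K(T)<\infty$ for every $K$. The
supremum is unchanged if it is taken over matrix weights of all sizes (see
Section~\ref{A2sec}). Thus $T$ is dimension-free precisely when it satisfies
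matrix-weighted $A_2$-bounds that do not depend on the size of the matrices.

For matrices of a fixed size the theory is well developed. S.~Treil and
A.~Volberg \cite{TV97} showed that the $A_2$-condition characterizes the
boundedness of the Hilbert transform. Convex body domination \cite{NPTV17} gives
the bound $C[W]_{A_2}^{3/2}$ for all Calder\'on--Zygmund operators, and the
exponent is sharp \cite{DPTV24}. The constant, however, depends on the size.
T.~A.~Gillespie, S.~Pott, S.~Treil and A.~Volberg \cite{GPTV01,GPTV04} showed that
this cannot be avoided for martingale transforms or for the Hilbert transform.
Their boundedness in infinite dimensions needs further hypotheses on the weight,
as in \cite{Pot07}.

There are also positive results in infinite dimensions. A.~Aleman and
O.~Constantin \cite{AC12} treated the Bergman projection with operator-valued
B\'ekoll\'e--Bonami weights. A.~Limani and S.~Pott \cite{LP21} proved that the
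operators \eqref{sparse} are dimension-free, and concluded that they cannot
dominate the Hilbert transform in infinite dimensions. Recently T.~Hyt\"onen,
Y.~Li, D.~Yang and W.~Yuan \cite{HLYY26} extended both a sparse bound and the
counterexamples to $L^p$ and to Banach spaces, and developed a theory of Besov
and Triebel--Lizorkin spaces as a substitute for the missing $L^p$-theory.

These results concern particular operators, and they leave open which operators
are dimension-free. The question was unsettled in \cite{LP21} even for a bounded
kernel on a single cube. Our purpose is to answer it for arbitrary linear
operators. The answer is that Lerner operators, suitably normalized, and their
rapid limits are the only examples.

\section{Main results and outline}

Let $\Ler_0$ be the set of finite sums
\begin{equation}\label{lerner}
Lf=\sum_j\psi_j\av{\varphi_jf}_{Q_j},\qquad
\sum_j|\psi_j|^2\le1,\quad\sum_j|\varphi_j|^2\le1\quad\text{a.e.},
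\end{equation}
where the $Q_j$ are arbitrary cubes, possibly repeated, and $\psi_j,\varphi_j$ are
supported on $Q_j$. The pointwise bounds in \eqref{lerner} take the place of
sparseness. Let $\Ler$ be the closure of $\Ler_0$ in the weak operator topology.
We call its elements \emph{normalized Lerner operators}, and we set
\[
\delta_\lambda(T)=\inf_{L\in\Ler}\|T-\lambda L\|,\qquad\lambda\ge1 .
\]
This quantity involves neither weights nor vector-valued functions.

\begin{thm}\label{main}
A bounded operator $T$ on $L^2(\R^d)$ is dimension-free if and only if
$\delta_\lambda(T)=O(\lambda^{-N})$ as $\lambda\to\infty$, for every $N$. More
precisely, the following hold with constants independent of $T$.
\begin{enumerate}
\item[(i)] For every $N>0$ there are $K$ and $C$ such that $\Nm_K(T)\le1$ implies
$\delta_\lambda(T)\le C\lambda^{-N}$ for all $\lambda\ge1$.
\item[(ii)] For every $K\ge1$ there are $N$ and $C$ such that
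$\delta_\lambda(T)\le\lambda^{-N}$ for all $\lambda\ge1$ implies $\Nm_K(T)\le C$.
\end{enumerate}
\end{thm}

For the operators \eqref{sparse}, $\delta_\lambda$ decays exponentially
(Remark~\ref{sparserem}). Part (ii) therefore contains the fact that they are
dimension-free, and part (i) is the converse.

The error in (ii) is measured only in the unweighted norm. To control it on
$L^2_W$ we prove the following self-improvement theorem.

\begin{thm}\label{selfimp}
For every $K\ge1$ there are $\theta>0$ and $C$, depending only on $K$ and $d$,
such that
\[
\|L\|_W\le C\|L\|^{\theta}
\]
for all $L\in\Ler$ and all operator-valued weights with $[W]_{A_2}\le K$.
\end{thm}

For a scalar weight $w$, this follows by interpolation between $1$ and
$w^{1+\varepsilon}$. The matrix classes do not self-improve in the usual way
\cite{Bow01}, and the operator-valued reverse H\"older inequality of
\cite{HLYY26} controls one vector at a time. We show instead that the averages of
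a bounded function lie, up to an error $\eta$, in subspaces whose mean dimension
is polynomial in $1/\eta$, whatever the dimension of $\Hil$. The proof combines
Cuculescu's stopping procedure \cite{Cuc71}, run on a matrix which grows as the
cubes shrink, with a determinant inequality and Gehring's argument \cite{Geh73}.

For part (i) we have to produce weights. Convex duality reduces this to an
estimate for certain transfer functions, in the manner of Agler's realization
theorem \cite{Agl90}. We prove that estimate in Schatten classes with exponent
close to $1$. The construction may be viewed as a matrix relative of Neugebauer's
insertion of weights \cite{Neu83}. In its form, Theorem~\ref{main} resembles
Pisier's results on interpolation between regular and bounded operators
\cite{Pis10}. We treat only $L^2$ and Lebesgue measure, and we do not optimize
the relations between $K$, $N$ and $\theta$.

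For Fourier multipliers the condition becomes a statement about the symbol. Let
$\Bes=L^\infty\cap\dot B^d_{1,1}(\R^d)$. Its norm is recalled in
Section~\ref{multsec}.

\begin{thm}\label{mult}
Let $m\in L^\infty(\R^d)$. The Fourier multiplier $T_m$ is dimension-free if and
only if, for every $N$,
\[
\inf\{\|m-m'\|_\infty:\ \|m'\|_{\Bes}\le\lambda\}=O(\lambda^{-N}),
\qquad\lambda\to\infty .
\]
\end{thm}

In particular $m$ must be continuous, so no non-constant multiplier that is
homogeneous of degree zero is dimension-free. Without translation invariance we
have the following obstruction.

\begin{cor}\label{kernel}
If $T$ is dimension-free and is given off the diagonal by a kernel $\kappa$, then
for every cube $Q$
\[
\int_Q\int_Q|\kappa(x,y)|^2|x-y|^d\,dx\,dy\le C_T|Q| .
\]
Moreover, there is a bounded kernel supported on $[0,3]^2$ whose integral
operator on $\R$ is not dimension-free.
\end{cor}

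The first statement excludes every singular integral whose kernel is of size
$|x-y|^{-d}$ on a cone. The second shows that the uniform bound for bounded
kernels, left open in \cite[Section~5]{LP21}, is false.

Section~\ref{prelsec} contains the preliminaries, including the reduction of the
dimension. Theorems~\ref{main} and~\ref{selfimp} are proved in
Section~\ref{proofsec}, Theorem~\ref{mult} in Section~\ref{multsec}, and
Corollary~\ref{kernel} in Section~\ref{kersec}.

\section{Preliminary results and notations}\label{prelsec}

In Sections~\ref{A2sec}--\ref{dimsec} we assume that $[W]_{A_2}\le K$. The
constants $C$ and $A$ depend only on $K$ and $d$, and may change from line to
line. We write $U=W^{-1}$, $W_Q=\av{W}_Q$, $U_Q=\av{U}_Q$ and
$|e|_M=(Me|e)^{1/2}$. The Schatten classes are denoted by $S^p$.

\subsection{The $A_2$-condition}\label{A2sec}

We use the following standard facts; see \cite{TV97,LP21}. The averaging operator
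$\E_Qf=1_Q\av{f}_Q$ has norm $\|\E_Q\|_W=\|W_Q^{1/2}U_Q^{1/2}\|$, and
\begin{equation}\label{A2}
U_Q^{-1}\le W_Q\le KU_Q^{-1}.
\end{equation}
The scalar weights $(We|e)$ and $(Ue|e)$, $e\ne0$, have $A_2$-characteristic at
most $K$. Since $U_Q\le3^dU_{3Q}$, \eqref{A2} also gives
\begin{equation}\label{doubling}
W_{3Q}\le3^dKW_Q .
\end{equation}

Any $f,g\in L^\infty_0\otimes\Hil$ take values in a finite-dimensional subspace.
Let $W_0$ be the compression of $W$ to it. Then $\|f\|_{W_0}=\|f\|_W$ and
$\|g\|_{W_0^{-1}}\le\|g\|_{W^{-1}}$. Also $[W_0]_{A_2}\le[W]_{A_2}$, by the formula
for $\|\E_Q\|_W$. \emph{From now on we may therefore take $\Hil=\C^n$, provided
that no constant depends on $n$.}

\begin{lemma}\label{averages}
There is $\alpha=\alpha(K,d)>0$ with the following property. If $|f|_W\le1_E$ and
$|g|_U\le1_F$, then for all cubes $Q$, vectors $\zeta$ and scalar functions
$\varphi$,
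\begin{align}
\av{|(f|\zeta)|^2}_Q&\le C\av{1_E}_Q^{2\alpha}(U_Q\zeta|\zeta),\label{av1}\\
|\av{\varphi f}_Q|_{W_Q}&\le C\av{1_E}_Q^{\alpha}\av{1_E|\varphi|^2}_Q^{1/2},
\label{av2}\\
|\av{\varphi g}_Q|_{W_Q^{-1}}&\le C\av{1_F}_Q^{\alpha}\av{1_F|\varphi|^2}_Q^{1/2}.
\label{av3}
\end{align}
\end{lemma}

\begin{proof}
We have $|(f|\zeta)|^2\le1_E(U\zeta|\zeta)$, so \eqref{av1} is the
$A_\infty$-property of the scalar weight $(U\zeta|\zeta)$. To get \eqref{av2},
pair $\av{\varphi f}_Q$ with $\zeta$ and use the Cauchy--Schwarz inequality,
\eqref{av1} and $U_Q\le KW_Q^{-1}$. The proof of \eqref{av3} is the same.
\end{proof}

The next lemma is a form of the Gurarii--James estimate for bases
\cite{GG71,Jam72}.

\begin{lemma}\label{james}
Let $M$ be a power of $2$ and let $\Delta_1,\dots,\Delta_M$ be idempotents on a
Hilbert space. Suppose that $\Delta_i\Delta_j=0$ for $i\ne j$, and that
$\|\Delta_i+\dots+\Delta_j\|\le2K^{1/2}$ for $i\le j$. Define $\gamma>0$ by
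$4^{1-\gamma}=4-1/(4K)$. Then for every vector $F$
\[
\sum_{j=1}^M\|\Delta_jF\|\le2K^{1/2}M^{1-\gamma}\|F\| .
\]
\end{lemma}

\begin{proof}
Choose unit vectors $z_j$ with $(\Delta_jF|z_j)=\|\Delta_jF\|$ and put
$y_j=\Delta_j^*z_j$. Let $x$ and $y$ be the sums of the $y_j$ over two adjacent
blocks of indices. Then $\|x\|,\|y\|\le2K^{1/2}\|x-y\|$, so the parallelogram law
gives $\|x+y\|\le2^{1-\gamma}\max(\|x\|,\|y\|)$. By iteration,
$\|\sum y_j\|\le2K^{1/2}M^{1-\gamma}$. Now pair $\sum y_j$ with $F$.
\end{proof}

\subsection{Lerner operators and their truncations}

For $L$ as in \eqref{lerner} we have
$(Lf|g)_{L^2}=\sum_j(\E_{Q_j}(\varphi_jf)|\overline{\psi_j}g)_{L^2}$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{trivial}
\|L\|_W\le K^{1/2},\qquad\|L\|\le1,
\end{equation}
and these bounds pass to $\Ler$. Thus $\Ler$ is convex, balanced and compact in
the weak$^*$ topology of $\mathcal B(L^2)$. It is invariant under conjugation by
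translations and dilations. It contains the identity, which is a limit of dyadic
conditional expectations.

\begin{remark}\label{sparserem}
Consider \eqref{sparse}. Let $E_Q^a$ be the set of points of $Q$ lying in exactly
$a$ cubes of $\Sp$ strictly inside $Q$. Then $|E_Q^a|\le2^{-a}|Q|$, and for fixed
$a$ these sets are disjoint. Replacing $\psi_Q$ and $\varphi_Q$ by
$1_{E_Q^a}\psi_Q$ and $1_{E_Q^b}\varphi_Q$ therefore gives an operator of norm at
most $2^{-(a+b)/2}$. The sum of these operators over $a,b<m$ lies in $m\Ler$.
Hence $\delta_m(T^{\Sp}_{\psi,\varphi})\le C2^{-m/2}$.
\end{remark}

For sets $E,F$ of finite positive measure, let
$\varrho(E,F)=\min(|E|/|F|,|F|/|E|)$.

\begin{lemma}\label{offdiag}
There is $\beta=\beta(K,d)\in(0,1)$ such that, for $L\in\Ler$ and
$f,g\in L^\infty_0\otimes\C^n$ with $|f|_W\le1_E$ and $|g|_U\le1_F$,
\[
|(Lf|g)_{L^2}|\le C\varrho(E,F)^\beta|E|^{1/2}|F|^{1/2}.
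\]
\end{lemma}

\begin{proof}
We may assume that $L\in\Ler_0$ and, by symmetry, that $\varrho=|E|/|F|$. By
Lemma~\ref{averages}, the $j$th term of $(Lf|g)_{L^2}$ is at most
$C\av{1_E}_{Q_j}^\alpha\|1_E\varphi_j\|_2\|1_F\psi_j\|_2$. The cubes with
$\av{1_E}_{Q_j}\le\varrho^{1/2}$ contribute at most
$C\varrho^{\alpha/2}|E|^{1/2}|F|^{1/2}$. By the maximal theorem, the union of the
other cubes has measure at most $C\varrho^{-1/2}|E|$. They contribute at most
$C\varrho^{-1/4}|E|=C\varrho^{1/4}|E|^{1/2}|F|^{1/2}$.
\end{proof}

Fix a smooth function $\chi$ supported in $[-1,1]^d$ and equal to $1$ on
$[-\frac12,\frac12]^d$. Write $\chi=\int e_\xi\,d\nu(\xi)$, where
$e_\xi(x)=e^{i\xi\cdot x}$ and $\nu$ is a finite measure. For a bounded operator
$T$ and $t>0$, put
\[
T^{t}=\int e_{\xi/t}\,T\,e_{-\xi/t}\,d\nu(\xi),\qquad T^{[t]}=T^t-T^{t/2}.
\]
The map $T\mapsto T^t$ multiplies the kernel by $\chi((x-y)/t)$. It is weak$^*$
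continuous and has norm at most $\|\nu\|$. The function $\chi(z)-\chi(2z)$
vanishes on $[-\frac14,\frac14]^d$ and equals $\int e_\xi(z)\,d\nu'(\xi)$ for
another finite measure $\nu'$. So for $L$ as in \eqref{lerner},
\begin{equation}\label{piece}
L^{[t]}f=\sum_{j:\ \ell(Q_j)>t/4}\int
e_{\xi/t}\psi_j\,\av{e_{-\xi/t}\varphi_jf}_{Q_j}\,d\nu'(\xi).
\end{equation}

\subsection{Reduction of the dimension via stopping times}\label{dimsec}

In this subsection $E$ is a bounded set, $|f|_W\le1_E$ and $0<\eta<1$.
Orthogonality refers to the standard inner product unless another is named.

\begin{lemma}\label{key}
There are subspaces $\X_I\subset\C^n$, $I\in\Dy$, with $\X_I=\{0\}$ for all
sufficiently large $I$ and $\X_I\supset\X_J$ for $I\subset J$, such that
\begin{gather}
\av{|(f|\zeta)|^2}_I\le\eta^2(U_I\zeta|\zeta)\qquad\text{for all }\zeta\perp\X_I,
\label{key1}\\
\int\sup_{I\ni y}\dim\X_I\,dy\le C\eta^{-A}|E|.\label{key2}
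\end{gather}
\end{lemma}

\begin{proof}
\emph{The construction.} By \eqref{av1}, property \eqref{key1} holds with
$\X_I=\{0\}$ for all cubes above some size. We start at that size and move
downwards. Each cube carries the following data, all initially trivial:
\begin{itemize}
\item a subspace $\X\subset\C^n$;
\item an $n\times m$ matrix $Z$;
\item for each level $\lambda\in\{1,2,4,\dots\}$, an orthonormal list of
\emph{removed} vectors in $\C^m$, whose orthogonal complement we call $V_\lambda$.
\end{itemize}
When $m$ increases, the removed vectors are extended by zeros. A cube $I$ inherits
the data of its parent and then performs the following moves for as long as
possible.

\emph{Removal.} Suppose that for some $\lambda$ the compression of $Z^*U_IZ$ to
$V_\lambda$ has an eigenvalue $\mu>\lambda$, with unit eigenvector $e$. Remove $e$
at level $\lambda$, and adjoin the vector $x=\mu^{-1}U_IZe$ to $\X$.

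\emph{Insertion.} Suppose that no removal is possible, and that some
$\zeta\perp\X$ satisfies $(U_I\zeta|\zeta)=1$ and $\av{|(f|\zeta)|^2}_I>\eta^2$.
Append $\zeta$ to $Z$ as a new column, and adjoin $U_I\zeta$ to $\X$.

Each insertion increases $\dim\X$, so $m\le n$. At a given cube only finitely many
levels admit removals, and each admits at most $n$. So the moves terminate. Let
$\X_I$ be the resulting space. Then \eqref{key1} holds.

When no removal is possible, each compression is at most $\lambda$. Passing to a
child raises this bound to at most $2^d\lambda$, and an insertion raises it to at
most $\lambda+1$. Hence every removal satisfies
\begin{equation}\label{mu}
\lambda<\mu\le2^d\lambda,\qquad
(W_Ix|x)\le K(U_I^{-1}x|x)=K/\mu\le K/\lambda .
\end{equation}

Along the cubes containing a point $y$, the matrix $Z$ and each list eventually
stabilize. Let $Z(y)$ be the final matrix and put $G(y)=Z(y)^*U(y)Z(y)$. Let
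$q_\lambda(y)$ be the orthogonal projection onto the span of the vectors removed at
level $\lambda$, and let $r_\lambda(y)$ be its rank. Finally, let $\Sigma$ be the
sum of $|I|$ over all insertions. It is finite, because $m\le n$ and nothing
happens inside a starting cube that misses $E$.

By the normalization of the columns, $\int\tr G=\Sigma$. Likewise,
$\int\tr(q_\lambda G)$ is the sum of $\mu|I|$ over the removals at level
$\lambda$. Thus
\begin{equation}\label{rl}
\lambda\int r_\lambda\le\int\tr(q_\lambda G)
\le\min\Big(\Sigma,\ 2^d\lambda\int r_\lambda\Big).
\end{equation}
By Lebesgue's differentiation theorem, $(1-q_\lambda)G(1-q_\lambda)\le\lambda$
almost everywhere. Hence $G\le2q_\lambda Gq_\lambda+2\lambda$, and
\begin{equation}\label{upperG}
\int\tr(G-2\lambda)_+\le2^{d+1}\lambda\int r_\lambda .
\end{equation}

\emph{A determinant inequality.} Fix $y$ and $\lambda$. Let $e_1,\dots,e_r$ be the
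vectors removed at level $\lambda$, in order, and let $x_1,\dots,x_r$ be the
vectors adjoined with them. With $Z=Z(y)$, we claim that
\[
(x_i|Ze_i)=1,\qquad(x_i|Ze_j)=0\quad\text{for }j>i.
\]
The first identity is clear. For the second, split $e_j=e'+e''$, where $e'$ lives
on the coordinates present when $e_i$ was removed and $e''$ on the later ones. At
that moment $e'$ lay in $V_\lambda$ and was orthogonal to the eigenvector $e_i$, so
$(x_i|Ze')=0$. All later columns were chosen orthogonal to $x_i$, so
$(x_i|Ze'')=0$.

The matrix $((x_i|Ze_j))$ therefore has determinant $1$. The Cauchy--Schwarz
inequality for Gram determinants and Hadamard's inequality give
\[
1\le\det\big((G(y)e_i|e_j)\big)\prod_{i=1}^r(W(y)x_i|x_i).
\]
Put $s=\lambda/(2K)$. By interlacing of eigenvalues, the logarithm of the
determinant on the right is at most $r\log s+\tr\log_+(G(y)/s)$. Since
$\log t\le t-1$, we get
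\[
0\le\tr\log_+(G(y)/s)+\sum_{i=1}^r\big(s(W(y)x_i|x_i)-1\big).
\]
Now integrate in $y$. By \eqref{mu}, a removal at the cube $I$ contributes at most
$-|I|/2$ to the integral of the sum. Hence
$\int r_\lambda\le2\int\tr\log_+(2KG/\lambda)$, and \eqref{upperG} yields
\begin{equation}\label{gehring}
\int\tr(G-2\lambda)_+\le2^{d+2}\lambda\int\tr\log_+(2KG/\lambda).
\end{equation}

\emph{Higher integrability.} Define a measure $\sigma$ on $(0,\infty)$ by
$\int\phi\,d\sigma=\int\tr\phi(G)$, where $\phi(0)=0$. Then
$\int t\,d\sigma=\Sigma$. Let $0<\varepsilon\le1/K$, fix a level $\lambda_1$, and
put $t_*=\min(t,\lambda_1)$. Summing over the levels $\lambda\le\lambda_1$, we have
\begin{align*}
\sum_\lambda\lambda^\varepsilon(t-2\lambda)_+
&\ge\frac t2\sum_{\lambda\le t_*/4}\lambda^\varepsilon
\ge\frac t{2\varepsilon}\Big(\frac{t_*^\varepsilon}4-1\Big),\\
\sum_\lambda\lambda^{1+\varepsilon}\log_+(2Kt/\lambda)
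&\le c\,Kt\,t_*^\varepsilon ,
\end{align*}
where $c$ is an absolute constant. So \eqref{gehring} implies
\[
\tfrac14\int t\,t_*^\varepsilon\,d\sigma-\Sigma
\le2^{d+3}cK\varepsilon\int t\,t_*^\varepsilon\,d\sigma .
\]
The integral is finite. Fix $\varepsilon$ with $2^{d+3}cK\varepsilon\le1/8$ and let
$\lambda_1\to\infty$. We obtain $\int\tr G^{1+\varepsilon}\le8\Sigma$.

The insertion rule, the bound $|f|_W\le1_E$ and H\"older's inequality now give
\[
\eta^2\Sigma\le\int|Z(y)^*f(y)|^2\,dy\le\int_E\|G\|
\le|E|^{\frac\varepsilon{1+\varepsilon}}(8\Sigma)^{\frac1{1+\varepsilon}} .
\]
Thus $\Sigma\le C\eta^{-A}|E|$. By \eqref{rl}, the left-hand side of \eqref{key2}
is at most $\Sigma+\sum_\lambda\int r_\lambda\le3\Sigma$.
\end{proof}

We next replace these subspaces by projections that stay fixed over many scales.
A \emph{tree with top} $J$ is a family of dyadic subcubes of $J$ that contains $J$
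and, with any cube $I$, contains all dyadic cubes between $I$ and $J$.

\begin{lemma}\label{corona}
There are a set $O$, a family $\Sp\subset\Dy$, disjoint trees $\Tr(J)$ with tops
$J\in\Sp$, and $W_J$-orthogonal projections $P_J$ on $\C^n$, such that
\[
|O|\le C\eta|E|,\qquad\sum_{J\in\Sp}\rank(P_J)\,|J|\le C\eta^{-A}|E|,
\]
and the following holds. Put $\widetilde P_I=P_J$ if $I\in\Tr(J)$, and
$\widetilde P_I=0$ if $I$ is in no tree. Then for every dyadic $I\not\subset O$ and
every scalar function $\varphi$,
\begin{equation}\label{frozen}
|(1-\widetilde P_I)\av{\varphi f}_I|_{W_I}\le C\eta\av{1_E|\varphi|^2}_I^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For each $I\in\Dy$ let $P_I$ be the $W_I$-orthogonal projection onto $\X_I$. Then
$|(1-P_I)e|_{W_I}$ is the supremum of $|(e|\zeta)|$ over all $\zeta\perp\X_I$ with
$|\zeta|_{W_I^{-1}}\le1$. So \eqref{key1} and \eqref{A2} give \eqref{frozen} with
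$P_I$ in place of $\widetilde P_I$. By \eqref{av2}, it remains to arrange that
$\|W_I^{1/2}(P_I-\widetilde P_I)W_I^{-1/2}\|\le2\eta$.

Let $R=C\eta^{-A}$ be the factor in \eqref{key2}, enlarged so that $R\ge1/\eta$.
Let $\Sp_0$ be the family of cubes whose subspace differs from that of their
parent. Then $\sum_{S\in\Sp_0}|S|\le R|E|$.

Fix $S\in\Sp_0$ with $r=\dim\X_S\le R^2$. Let $X$ be an $n\times r$ matrix with
range $\X_S$ and $X^*W_SX=1$. For dyadic $I\subset S$ put
\[
H_I=W_IX,\qquad\Gamma_I=X^*W_IX,\qquad\Gamma'_I=H_S^*U_IH_S .
\]
Then $\Gamma_S=1$ and $\Gamma_S'\le K$. For $a\in\C^r$ we have
$|a|^2=(Xa|H_Sa)\le|a|_{\Gamma_I}|a|_{\Gamma_I'}$, so
$\|\Gamma_I^{-1}\|\le\|\Gamma'_I\|$.

Let $\J^0(S)=\{S\}$. Let $\J^{j+1}(S)$ consist of the maximal dyadic cubes
$I\subset J\in\J^j(S)$ with
\[
\|U_I^{1/2}(H_I-H_J)\|_{S^2}>R^{-17}.
\]
Let $\E^{(j)}$ average over the cubes of $\J^j(S)$ and act as the identity on the
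rest of $S$. These operators have norm at most $K^{1/2}$ on the space $L^2_U(S)$ of
$n\times r$ matrix functions. Apply Lemma~\ref{james} with
$\Delta_j=\E^{(j)}-\E^{(j-1)}$ and $F=WX$. Here $\|F\|^2=r|S|$, and
$\|\Delta_jF\|^2\ge R^{-34}|\bigcup\J^M(S)|$ for $j\le M$. If $M$ is the least
power of $2$ with $M^\gamma\ge R^{19}$, we obtain
\[
\Big|\bigcup\J^M(S)\Big|\le4KM^{-2\gamma}R^{36}|S|\le4KR^{-2}|S| .
\]

Call the following cubes \emph{exceptional}:
\begin{itemize}
\item the cubes $I$ with $\dim\X_I>R^2$;
\item for each $S$ as above, the cubes of $\J^M(S)$;
\item for each $S$ as above, the cubes $I\subset S$ with
$\tr(\Gamma_I+\Gamma_I')>R^4$.
\end{itemize}
By the maximal theorem, the cubes of the last kind cover at most $2KR^{-2}|S|$ in
$S$. Hence the union $O$ of all exceptional cubes satisfies $|O|\le7K|E|/R$.

Call a cube \emph{good} if it lies in no exceptional cube. Let $I$ be good with
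$\X_I\ne\{0\}$. Let $S$ be the smallest cube of $\Sp_0$ containing $I$, and let
$J(I)$ be the smallest cube of $\bigcup_{j<M}\J^j(S)$ containing $I$. Let $\Sp$ be
the family of all the cubes $J(I)$, and put $\Tr(J)=\{I:J(I)=J\}$. These are
disjoint trees, and $\sum_{J\in\Sp}\rank(P_J)|J|\le MR^3|E|$.

For $I$, $S$ and $J=J(I)$ as above we have $\X_I=\X_J=\X_S$. Thus
$P_I=X\Gamma_I^{-1}H_I^*$, and likewise for $J$. We also know that
\[
\|W_I^{-1/2}(H_I-H_J)\|\le R^{-17},\qquad\|W_I^{1/2}X\|\le R^2,\qquad
\|\Gamma_I^{-1}\|,\|\Gamma_J^{-1}\|\le R^4 .
\]
In particular $\|\Gamma_I-\Gamma_J\|\le R^{-15}$. It follows that
\begin{align*}
W_I^{1/2}(P_I-P_J)W_I^{-1/2}
={}&W_I^{1/2}X(\Gamma_I^{-1}-\Gamma_J^{-1})X^*W_I^{1/2}\\
&+W_I^{1/2}X\Gamma_J^{-1}(H_I-H_J)^*W_I^{-1/2}
\end{align*}
has norm at most $R^{-3}+R^{-11}\le2\eta$.
\end{proof}

\subsection{Estimates in Schatten classes}\label{schattensec}

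Let $1<p<\infty$. We need two classical facts about rectangular matrices. In both,
the constant depends only on $p$.

First, for any real numbers $s_j$ and $t_i$, the triangular truncation
$(a_{ji})\mapsto(1_{\{s_j\ge t_i\}}a_{ji})$ is bounded on $S^p$. This is Macaev's
theorem \cite{GK70}.

Second, $S^p$ is a UMD space. So Bourgain's version of Stein's inequality holds
for the conditional expectations $\E_k$ of any filtration:
\[
\Big\|\sum_k\epsilon_k\E_kX_k\Big\|_{L^p(S^p)}
\le C_p\Big\|\sum_k\epsilon_kX_k\Big\|_{L^p(S^p)},
\]
where the norms include averaging over the random signs $\epsilon_k$; see
\cite[Chapters 4 and 5]{HNVW16}.

Given times $k_1,\dots,k_m$, let $\bE$ be the operator which applies $\E_{k_j}$ to
the $j$th row of a matrix function. Take for $X_k$ the rows with $k_j=k$. Changing
the signs of rows is an isometry of $S^p$, so Stein's inequality shows that $\bE$
has norm at most $C_p$ on $L^p(S^p)$.

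\section{Proof of main result}\label{proofsec}

\subsection{The lower bound}

A \emph{step function} is a compactly supported function that is constant on all
dyadic cubes of some size. Part (i) of Theorem~\ref{main} will follow from the next
proposition.

\begin{prop}\label{weights}
For every $\varepsilon>0$ there are $K$ and $C$, depending only on $\varepsilon$
and $d$, with the following property. Let $R\ge1$, and let $f,g$ be $\C^n$-valued
step functions with $\|f\|_2,\|g\|_2\le R$ and $|(Lf|g)_{L^2}|\le1$ for all
$L\in\Ler_0$. Then there is an $n\times n$ weight $W$ with $[W]_{A_2}\le K$ and
\[
\|f\|_W\|g\|_{W^{-1}}\le CR^\varepsilon .
\]
\end{prop}

After a dilation and a translation, we may assume that $f$ and $g$ are constant on
unit cells and supported in $[0,2^{N-1})^d$, for some $N\ge2$. Let $\Omega$ be the
cube $[0,2^N)^d$, regarded as a torus. All functions on $\Omega$ will be constant on
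cells, and all cubes in $\Omega$ will be unions of cells.

We first extract a two-weight condition. Consider the functions
\[
(x,y)\mapsto\sum_j\Big(\tfrac12|a_j(x)|^2+\tfrac12|b_j(y)|^2
-|(\E_{Q_j}(b_jf)|a_jg)_{L^2}|\Big)
\]
on $\Omega\times\Omega$, where the sums are finite and the $Q_j$ are cubes of
$\R^d$. They form a convex cone. By the hypothesis on $f$ and $g$, each of them has
a non-negative maximum. By separation, there is a probability measure on
$\Omega\times\Omega$ for which they all have non-negative integral. Let $v^2$ and
$u^2$ be the densities of its marginals in $x$ and $y$, so that
$\|u\|_2=\|v\|_2=1$. By homogeneity,
$|(\E_Q(bf)|ag)_{L^2}|\le\|av\|_2\|bu\|_2$.

A cube of the torus whose sidelength is a power of $2$ meets $[0,2^{N-1})^d$ in the
same set as some cube of $\R^d$ of equal size. For all such cubes $I$ and all
scalar functions $a,b$, we therefore have
\begin{equation}\label{twoweight}
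|(\av{bf}_I|\av{ag}_I)|\le\av{|bu|^2}_I^{1/2}\av{|av|^2}_I^{1/2}.
\end{equation}

Fix one of the $2^{Nd}$ integer translates of the dyadic grid of $\Omega$. Let
$\E_0,\dots,\E_N$ be its conditional expectations, where $\E_N$ is the identity. We
regard $f$ and $g$ as row vectors.

\begin{lemma}\label{transfer}
Let $1<p<2$ and $\vartheta=2-2/p$. There are $\rho\in(0,\frac12]$ and $C$,
depending only on $p$ and $d$, such that the following holds. Let $\bE$ be
associated with any times $k_1,\dots,k_m\in\{0,\dots,N\}$. Let $b,c:\Omega\to\C^m$
be columns with $|b|,|c|\le1$, and let $D$ be an $m\times m$ matrix function with
$\|D\|\le\rho$. Then the operator
\[
T=b^*\bE(1-D\bE)^{-1}c
\]
on $L^2(\Omega)$ satisfies $|(Tf|g)_{L^2}|\le CR^{18\vartheta}$.
\end{lemma}

\begin{proof}
Define $r>2$ by $1/r=1/p-1/2$. Then $\vartheta=1-2/r$.

\emph{Step 1: level sets.} For $a\in\Z$, let $E_a$ be the set where
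\[
2^{a-1}<u+v+(|f|+|g|)/R\le2^a,
\]
and put $m_a=4^a|E_a|$. Then $\sum m_a\le64$. Fix $a,a'\in\Z$, and let
\[
F=2^{-a}1_{E_a}f,\qquad G=2^{-a'}1_{E_{a'}}g,\qquad E=E_a\cup E_{a'} .
\]
Note that $|F|,|G|\le R$. In Steps 2--4 we prove that
\begin{equation}\label{level}
|(TF|G)_{L^2}|\le CR^{12\vartheta}|E|^\vartheta|E_a|^{1/r}|E_{a'}|^{1/r}.
\end{equation}
This implies
\[
2^{a+a'}|(TF|G)_{L^2}|\le CR^{12\vartheta}2^{\vartheta|a-a'|}(m_a+m_{a'}).
\]
On the other hand, for small $\rho$, Section~\ref{schattensec} and a Neumann series
show that $T$ is bounded on $L^3$ and on $L^{3/2}$. The same is then true of its
$\C^n$-valued extension. The better of these two bounds gives
\[
2^{a+a'}|(TF|G)_{L^2}|\le CR^22^{-|a-a'|/3}(m_a+m_{a'}).
\]
We use the first estimate when $2^{|a-a'|}\le R^6$ and the second otherwise.
Summing over $a$ and $a'$ proves the lemma.

\emph{Step 2: stopping times.} Consider the $n\times n$ martingales
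$A_k=\E_k(F^*F)$ and $B_k=\E_k(G^*G)$. The averages $\av{\varphi F}_I$ with
$\av{|\varphi|^2}_I\le1$ fill the ellipsoid
$\{\xi\av{F^*F}_I^{1/2}:|\xi|\le1\}$, and similarly for $G$. Since $u\le2^a$ on
$E_a$ and $v\le2^{a'}$ on $E_{a'}$, \eqref{twoweight} gives
$\|A_k^{1/2}B_k^{1/2}\|\le1$. As $\|A_k\|,\|B_k\|\le R^2$, it follows that
\begin{equation}\label{AB}
\|(A_k+R^{-2})^{1/2}(B_k+R^{-2})^{1/2}\|^2\le4 .
\end{equation}

Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time $k>\tau_i$ with
\[
\|A_k-A_{\tau_i}\|_{S^2}^2+\|B_k-B_{\tau_i}\|_{S^2}^2>R^{-4}.
\]
If there is no such time, put $\tau_{i+1}=\infty$, with $\E_\infty=\E_N$. By the
orthogonality of martingale differences,
$\sum_{i\ge1}|\{\tau_i<\infty\}|\le2R^8|E|$. Define
\[
F_i=1_{\{\tau_i<\infty\}}F(A_{\tau_i}+R^{-2})^{-1/2},\qquad
G_i=1_{\{\tau_i<\infty\}}G(A_{\tau_i}+R^{-2})^{1/2}.
\]
Comparing a cube with its parent gives $A_{\tau_{i+1}}\le2^d(A_{\tau_i}+R^{-2})$,
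and likewise for $B$. Together with \eqref{AB} and $|F_i|^2,|G_i|^2\le2R^4$, this
shows that
\begin{equation}\label{Fi}
\E_{\tau_{i+1}}(F_i^*F_i)\le2^{d+2},\qquad\sum_i\|F_i\|_2^2\le6R^{12}|E|,
\end{equation}
and that the same bounds hold for the $G_i$.

\emph{Step 3: decomposition of $T$.} For a stopping time $\tau$, let $\bE_\tau$
apply $1_{\{\tau\le k_j\}}\E_{k_j}$ to the $j$th row. This is an orthogonal
projection. It commutes with right multiplication by matrices that are measurable
at time $\tau$. Put
\[
\Phi_i=\bE_{\tau_i}(1-D\bE_{\tau_i})^{-1},\qquad
\Delta_i=\bE_{\tau_i}-\bE_{\tau_{i+1}} .
\]
Then $\Delta_i$ is an orthogonal projection and
$T=\sum_ib^*(\Phi_i-\Phi_{i+1})c$. Two applications of the resolvent identity give
\begin{align*}
\Phi_i-\Phi_{i+1}
&=(1-\bE_{\tau_i}D)^{-1}\Delta_i(1-D\bE_{\tau_{i+1}})^{-1}\\
&=(1-\bE_{\tau_{i+1}}D)^{-1}\Delta_i\Theta_i\Delta_i(1-D\bE_{\tau_{i+1}})^{-1},
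\end{align*}
where $\Theta_i=1+D(1-\bE_{\tau_i}D)^{-1}$ has norm at most $2$. By the commutation
property, we may replace $F,G$ by $F_i,G_i$ in the $i$th term of $(TF|G)_{L^2}$.

Let $\Pi_i(x)$ be the projection onto the rows with
$\tau_i(x)\le k_j<\tau_{i+1}(x)$. Then $\Delta_i=\Delta_i\E_{\tau_{i+1}}\Pi_i$.
Consequently
\begin{equation}\label{YY}
|(TF|G)_{L^2}|\le2\sum_i\|Y_i\|_{L^2(S^2)}\|Y_i'\|_{L^2(S^2)},
\end{equation}
where $Y_i$ and $Y_i'$ are the $m\times n$ matrix functions
\[
Y_i=\E_{\tau_{i+1}}\Pi_i(1-D\bE_{\tau_{i+1}})^{-1}cF_i,\qquad
Y'_i=\E_{\tau_{i+1}}\Pi_i(1-D^*\bE_{\tau_{i+1}})^{-1}bG_i .
\]

\emph{Step 4: the Schatten estimate.} Let $t_i$ be $n\times n$ matrices measurable
at time $\tau_{i+1}$. The block row $X=[cF_0t_0,\,cF_1t_1,\,\dots]$ has rank at most
one at every point, and it is supported on $E_a$. By H\"older's inequality,
\[
\|X\|_{L^p(S^p)}\le|E_a|^{1/r}\Big(\sum_i\|F_it_i\|_2^2\Big)^{1/2}.
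\]
Let $\widetilde\bE$ apply $\bE_{\tau_{i+1}}$ to the $i$th block. It is the
composition of $\bE$ with a pointwise triangular truncation. By
Section~\ref{schattensec}, its norm on $L^p(S^p)$ is bounded in terms of $p$. For
small $\rho$, the operator $(1-D\widetilde\bE)^{-1}$ therefore has norm at most $2$
on that space.

Apply this operator to $X$, and keep only the rows $\Pi_i$ of the $i$th block. This
is a block diagonal truncation, hence a contraction on $S^p$. Finally, apply
$\E_{\tau_{i+1}}$ to the $i$th block, which then becomes $Y_it_i$. We conclude that
\begin{equation}\label{star}
\Big(\sum_i\|Y_it_i\|^p_{L^p(S^p)}\Big)^{1/p}
\le2|E_a|^{1/r}\Big(\sum_i\|F_it_i\|_2^2\Big)^{1/2}.
\end{equation}

Write $\|Y\|_s^s=\sum_i\|Y_i\|^s_{L^s(S^s)}$. Taking $t_i=1$ and using \eqref{Fi},
we get
\[
\|Y\|_p\le CR^6|E|^{1/2}|E_a|^{1/r}.
\]
Next take $t_i=(Y_i^*Y_i)^{r/4}$. Since $p(1+r/2)=r$, the left-hand side of
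\eqref{star} equals $\|Y\|_r^{r/p}$. By \eqref{Fi},
$\sum_i\|F_it_i\|_2^2\le C\sum_i\|t_i\|^2_{L^2(S^2)}=C\|Y\|_r^r$. Hence
\[
\|Y\|_r\le C|E_a|^{1/r}.
\]
Since $1/2=\vartheta/p+(1-\vartheta)/r$, H\"older's inequality yields
$\|Y\|_2\le CR^{6\vartheta}|E|^{\vartheta/2}|E_a|^{1/r}$. The same argument applies
to $Y'$, with $E_{a'}$ in place of $E_a$. Now \eqref{YY} gives \eqref{level}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weights}]
Choose $p$ with $18\vartheta\le\varepsilon$, and put $K_0=\rho^{-2}$.

\emph{A dyadic weight.} Let $\iota$ be the infimum of the convex function
$\|f\|_W^2+\|g\|_{W^{-1}}^2$ over all weights on $\Omega$ with $\|\E_k\|_W^2\le K_0$
for every $k$. These constraints are the linear matrix inequalities
$\E_kW\E_k\le K_0W$ on $L^2(\Omega,\C^n)$, and $W=1$ satisfies them strictly. So
Lagrange duality holds, with positive semidefinite multipliers. Write the
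multipliers as sums of rank one operators. We obtain functions
$h_1,\dots,h_m:\Omega\to\C^n$ and times $k_1,\dots,k_m$ such that
\[
\iota=\inf_{W>0}\Big\{\|f\|_W^2+\|g\|_{W^{-1}}^2
+\sum_j\big(\|\E_{k_j}h_j\|_W^2-K_0\|h_j\|_W^2\big)\Big\}.
\]
The expression in braces equals $\int[\tr(W\Xi)+(W^{-1}g|g)]$, where $\Xi$ is the
Hermitian matrix function given by
\[
(\Xi\zeta|\zeta)=|(f|\zeta)|^2+\sum_j|(\E_{k_j}h_j|\zeta)|^2
-K_0\sum_j|(h_j|\zeta)|^2 .
\]
Since $\iota>-\infty$, we have $\Xi\ge0$ on every cell. Thus, on each cell, the
vector $((h_j|\zeta))_j$ is the image of $((f|\zeta),((\E_{k_j}h_j|\zeta))_j)$ under
a matrix $[c\ \ D]$ of norm at most $\rho$ that does not depend on $\zeta$. If $h$
is the matrix with rows $h_j$, this says that $h=cf+D\bE h$. Hence
$h=(1-D\bE)^{-1}cf$.

For $\Xi\ge0$ we have $\inf_{W>0}[\tr(W\Xi)+(W^{-1}g|g)]\le2(\Xi g|g)^{1/2}$. Indeed,
by approximation and a change of basis we may take $\Xi=1$, and then we let $W$ be
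$|g|$ on the span of $g$ and small on its complement. Choose $b$ with $|b|\le1$ and
\[
\sum_j(\E_{k_j}h_j|b_jg)=\Big(\sum_j|(\E_{k_j}h_j|g)|^2\Big)^{1/2}.
\]
Then
\[
\iota\le2\int|(f|g)|+2\big(b^*\bE(1-D\bE)^{-1}cf\,\big|\,g\big)_{L^2}.
\]
By \eqref{twoweight} for single cells, $|(f|g)|\le uv$. So Lemma~\ref{transfer}
gives $\iota\le CR^\varepsilon$.

We have shown that for each translate $\Dy^z$ of the grid there is a weight $W_z$
such that $\|\E_I\|_{W_z}^2\le K_0$ for all $I\in\Dy^z$, and
$\|f\|_{W_z}\|g\|_{W_z^{-1}}\le CR^\varepsilon$.

\emph{Averaging over the grids.} We use a matrix version of the geometric averaging
of \cite{PWX11}. The geometric mean $M_0\#M_1$ of positive operators is monotone in
each variable and satisfies
\begin{gather*}
(M_0\#M_1)^{-1}=M_0^{-1}\#M_1^{-1},\qquad(sM_0)\#(tM_1)=\sqrt{st}\,(M_0\#M_1),\\
S^*(M_0\#M_1)S\le(S^*M_0S)\#(S^*M_1S);
\end{gather*}
see \cite{KA80}. Hence each of $\|f\|_W$, $\|g\|_{W^{-1}}$ and $\|\E_J\|_W$, taken
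at the pointwise mean of two weights, is at most the geometric mean of its two
values. Combine the $2^{Nd}$ weights $W_z$ in pairs, repeatedly, until a single
weight $W$ remains. Then $\|f\|_W\|g\|_{W^{-1}}\le CR^\varepsilon$. Moreover, for
every cube $J\subset\Omega$, $\log\|\E_J\|_W$ is at most the average of
$\log\|\E_J\|_{W_z}$ over $z$.

Let $I_z$ be the smallest cube of $\Dy^z$ containing $J$. Then
$\|\E_J\|_{W_z}\le K_0^{1/2}|I_z|/|J|$. The proportion of $z$ with $\ell(I_z)>2^s$
is at most $d\,\ell(J)2^{-s}$. So the average of $\log(|I_z|/|J|)$ is at most $C_d$,
and $\|\E_J\|_W^2\le C_dK_0$.

Extend $W$ periodically to $\R^d$. It is periodic and constant on cells, so for every
cube $Q\subset\R^d$ there is a cube $J\subset\Omega$ with
$\av{W^{\pm1}}_Q\le C_d\av{W^{\pm1}}_J$. Hence $[W]_{A_2}\le C_dK_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $N$ now be the exponent in the theorem. Put $\varepsilon=1/(N+1)$, take $K$ from
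Proposition~\ref{weights}, and assume that $\Nm_K(T)\le1$. For a weak$^*$ continuous
functional $\Lambda$ on $\mathcal B(L^2)$, put
$\|\Lambda\|_*=\sup_{L\in\Ler}|\Lambda(L)|$. This is a norm, and
$\|\Lambda\|_*\le\|\Lambda\|$.

The functionals $\Lambda(S)=(Sf|g)_{L^2}$, with $f,g$ vector-valued step functions,
are norm dense among the weak$^*$ continuous ones. By the singular value
decomposition we may choose $f,g$ with $\|f\|_2=\|g\|_2=\|\Lambda\|^{1/2}$. If
$\|\Lambda\|_*=1$, the proposition with $R=\|\Lambda\|$ gives
$|\Lambda(T)|\le C\|\Lambda\|^\varepsilon$. By homogeneity and density, every
$\Lambda$ satisfies
\[
|\Lambda(T)|\le C\|\Lambda\|_*^{1-\varepsilon}\|\Lambda\|^\varepsilon
\le\lambda\|\Lambda\|_*+C^{N+1}\lambda^{-N}\|\Lambda\| .
\]
The sum of $\lambda\Ler$ and the closed ball of radius $C^{N+1}\lambda^{-N}$ is
convex, balanced and weak$^*$ compact. By the Hahn--Banach theorem it contains $T$.
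\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{selfimp}]
First let $f,g\in L^\infty_0\otimes\C^n$ satisfy $|f|_W\le1_E$ and $|g|_U\le1_E$,
where $E$ is bounded. We claim that for $L\in\Ler$ and $0<\eta<1$,
\begin{equation}\label{restricted}
|(Lf|g)_{L^2}|\le C\big(\eta^{1/2}+\eta^{-A}\|L\|\big)|E| .
\end{equation}

Apply Lemma~\ref{corona}, and put $f'=1_{\R^d\setminus O}f$. For $J\in\Sp$, let
$\mathbf{Ch}(J)$ be the family of maximal dyadic subcubes of $J$ that are not in
$\Tr(J)$. For any bounded operator $T$, define
\[
\Lambda(T)=\sum_{J\in\Sp}\Big[\big(T^{\ell(J)}1_JP_Jf'\,\big|\,1_{3J}g\big)_{L^2}
-\sum_{J'\in\mathbf{Ch}(J)}
\big(T^{\ell(J')}1_{J'}P_Jf'\,\big|\,1_{3J'}g\big)_{L^2}\Big].
\]
Let $(x_i)$ be a $W_J$-orthonormal basis of the range of $P_J$. Then
$P_Jf'=\sum_ih_ix_i$, where $h_i=(f'|W_Jx_i)$. By \eqref{A2} and \eqref{doubling},
\[
\int_J|h_i|^2\le K|J|,\qquad
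\sum_{J'\in\mathbf{Ch}(J)\cup\{J\}}\int_{3J'}|(x_i|g)|^2
\le C\int_J(Wx_i|x_i)=C|J| .
\]
By the Cauchy--Schwarz inequality, the series defining $\Lambda$ is an absolutely
convergent series of weak$^*$ continuous functionals, and
\begin{equation}\label{Lambda}
\|\Lambda\|\le C\sum_{J\in\Sp}\rank(P_J)|J|\le C\eta^{-A}|E| .
\end{equation}

Now let $L\in\Ler_0$, and put $L_I=L^{[\ell(I)]}1_I$ for $I\in\Dy$. The kernel of $L$
is bounded and compactly supported, so $(Lf'|g)_{L^2}=\sum_I(L_If'|g)_{L^2}$. The
kernel of $L_I$ is supported in $3I\times I$. Over a tree the sum telescopes:
\[
\sum_{I\in\Tr(J)}L_I=L^{\ell(J)}1_J-\sum_{J'\in\mathbf{Ch}(J)}L^{\ell(J')}1_{J'} .
\]
It follows that
\[
(Lf'|g)_{L^2}-\Lambda(L)
=\sum_{I\not\subset O}\big(L_I(1-\widetilde P_I)f'\,\big|\,1_{3I}g\big)_{L^2}.
\]
We expand each term by \eqref{piece}. We apply \eqref{frozen} on $I$, and
\eqref{av3} on $3I$ together with \eqref{doubling}. The sum is then at most
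\[
C\eta\sum_j\ \sum_{I:\ \ell(I)<4\ell(Q_j)}\frac{|I|}{|Q_j|}
\|1_{I\cap E}\varphi_j\|_2\|1_{3I\cap E}\psi_j\|_2
\le C\eta\sum_j\|1_E\varphi_j\|_2\|1_E\psi_j\|_2\le C\eta|E| .
\]
Here we used the Cauchy--Schwarz inequality at each scale and summed a geometric
series. By \eqref{trivial}, replacing $f'$ by $f$ costs at most
$K^{1/2}|O|^{1/2}|E|^{1/2}$. Therefore
\[
|(Lf|g)_{L^2}-\Lambda(L)|\le C\eta^{1/2}|E| .
\]
The functional $\Lambda$ does not depend on $L$, so this inequality extends to
$L\in\Ler$ by weak$^*$ continuity. Together with \eqref{Lambda} it proves
\eqref{restricted}.

Optimizing in $\eta$, we get $|(Lf|g)_{L^2}|\le C\|L\|^{\theta_0}|E|$ with
$\theta_0=1/(2A+1)$. Suppose next that $|f|_W\le1_E$ and $|g|_U\le1_F$. Applied to
$E\cup F$, the last bound gives
$C\|L\|^{\theta_0}\varrho(E,F)^{-1/2}|E|^{1/2}|F|^{1/2}$. Take the geometric mean of
this estimate and Lemma~\ref{offdiag}, with weights $t=\beta/(1+2\beta)$ and $1-t$.
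With $\theta=t\theta_0$, the result is
\begin{equation}\label{EF}
|(Lf|g)_{L^2}|\le C\|L\|^\theta\varrho(E,F)^{\beta/2}|E|^{1/2}|F|^{1/2}.
\end{equation}

Finally, let $f,g\in L^\infty_0\otimes\C^n$ satisfy $\|f\|_W=\|g\|_U=1$. Put
\[
E_a=\{2^{a-1}<|f|_W\le2^a\},\qquad F_b=\{2^{b-1}<|g|_U\le2^b\}.
\]
In \eqref{EF} we bound $\varrho$ by $|E_a|/|F_b|$ if $a\ge b$, and by $|F_b|/|E_a|$
otherwise. This gives
\[
|(Lf|g)_{L^2}|\le C\|L\|^\theta\sum_{a,b}2^{-\beta|a-b|}
\big(4^a|E_a|+4^b|F_b|\big)\le C\|L\|^\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $N=2/\theta$. By compactness there are $L_j\in\Ler$ with
$\|T-2^jL_j\|\le2^{-jN}$, for $j\ge0$. The operators $L_j'=(2L_{j+1}-L_j)/3$ belong
to $\Ler$ and satisfy $\|L_j'\|\le2^{-jN}$. Moreover
$T=L_0+3\sum_{j\ge0}2^jL_j'$, with convergence in norm. By Theorem~\ref{selfimp},
\[
\|T\|_W\le K^{1/2}+C\sum_{j\ge0}2^j2^{-jN\theta}\le C .
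\]
Since $\delta_\lambda(T/c)=\delta_{c\lambda}(T)/c$ for $c\ge1$, the equivalence in
Theorem~\ref{main} follows from (i) and (ii) by scaling.
\end{proof}

\section{Weighted bounds for Fourier multipliers}\label{multsec}

Both applications rest on a trace class estimate.

\begin{lemma}\label{trace}
For every $L\in\Ler$ and every cube $Q$,
\[
\sum_{k\in\Z}2^{kd}\big\|1_QL^{[2^k]}1_Q\big\|_{S^1}\le C_d|Q| .
\]
\end{lemma}

\begin{proof}
For $L\in\Ler_0$, formula \eqref{piece} bounds the sum by
\[
C\sum_j\ \sum_{k:\ 2^k<4\ell(Q_j)}\frac{2^{kd}}{|Q_j|}
\|1_Q\psi_j\|_2\|1_Q\varphi_j\|_2\le C|Q| .
\]
The general case follows because the trace norm is weak$^*$ lower semicontinuous.
\end{proof}

For $m\in L^\infty(\R^d)$, let $m_k$ be the symbol of $T_m^{[2^k]}$. These are the
Littlewood--Paley pieces of $m$, and we norm $\Bes$ by
\[
\|m\|_{\Bes}=\|m\|_\infty+\sum_{k\in\Z}2^{kd}\|m_k\|_1 .
\]
Bernstein's inequality gives $\|m_k\|_\infty\le C2^{kd}\|m_k\|_1$. So for $m\in\Bes$
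the series $\sum m_k$ converges uniformly. The difference $m-\sum m_k$ is bounded and
has spectrum in $\{0\}$, so it is constant. In particular $m$ is continuous.

\begin{proof}[Proof of Theorem~\ref{mult}]
Let $m\in\Bes$. The kernel of $T_{m_k}$ is supported where $|x-y|_\infty\le2^k$. It
therefore equals
\[
(2\pi)^{-d}\int m_k(\xi)\sum_{I\in\Dy:\ \ell(I)=2^k}
(1_{3I}e_\xi)(x)\,(1_Ie_{-\xi})(y)\,d\xi .
\]
For each $\xi$, the inner sum is the kernel of an operator in $C2^{kd}\Ler$. Since
$\Ler$ is closed, convex and balanced, and contains the identity, we get
$T_m\in C\|m\|_{\Bes}\Ler$. Sufficiency now follows from Theorem~\ref{main}.

Conversely, let $T_m$ be dimension-free. The set of $L\in\Ler$ with
$\|T_m-\lambda L\|=\delta_\lambda(T_m)$ is non-empty, convex, weak$^*$ compact and
invariant under conjugation by translations. By the Markov--Kakutani theorem it
contains a Fourier multiplier $L=T_\mu$. In view of Theorem~\ref{main}, it suffices
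to show that $\|\mu\|_{\Bes}\le C$.

By Plancherel's theorem and the Schmidt decomposition, every trace class operator $S$
on $L^2(Q)$ satisfies
$\int|(Se_\xi|e_\xi)_{L^2(Q)}|\,d\xi\le(2\pi)^d\|S\|_{S^1}$. Take
$S=1_QT_{\mu_k}1_Q$. Then $|Q|^{-1}(Se_\xi|e_\xi)_{L^2(Q)}$ is a Fej\'er mean of
$\mu_k$, and it tends to $\mu_k(\xi)$ as $\ell(Q)\to\infty$. Fatou's lemma and
Lemma~\ref{trace} give $\sum_k2^{kd}\|\mu_k\|_1\le C$.
\end{proof}

\begin{remark}
The threshold can be seen on lacunary Mikhlin multipliers. Let $\phi\ne0$ be smooth
and compactly supported in $\{1<|\xi|<2\}$, and let
$m(\xi)=\sum_{k\ge1}a_k\phi(2^{-k}\xi)$ with $(a_k)$ bounded. Then $T_m$ is
dimension-free if and only if $(a_k)\in\ell^q$ for every $q>1$.

Indeed, if $(a_k)\in\ell^q$, the terms with $|a_k|>s$ add up to a function of
$\Bes$-norm $O(s^{1-q})$, and the other terms to a function of supremum norm $O(s)$.
For the converse, take $\xi_0$ with $\phi(\xi_0)\ne0$ and put $\xi_1=\xi_0/|\xi_0|$.
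Every $\mu\in\Bes$ satisfies
\[
\sum_k|\mu(2^k\xi_0)-\mu(2^k\xi_1)|\le C\|\mu\|_{\Bes}.
\]
To see this, apply to each $\mu_j$ Bernstein's inequality for $k\le-j$ and the
Plancherel--P\'olya inequality for $k>-j$. So Theorem~\ref{mult} gives
$\#\{k:|a_k|>s\}=O(s^{-1-\varepsilon})$ for every $\varepsilon>0$.
\end{remark}

\section{Singular integrals and bounded kernels}\label{kersec}

We deduce Corollary~\ref{kernel} from a Carleson condition on singular values.

\begin{thm}\label{carleson}
If $T$ is dimension-free and $q>1$, then for every cube $Q$
\[
\sum_{k\in\Z}2^{kd}\big\|1_QT^{[2^k]}1_Q\big\|_{S^q}^q\le C_{T,q}|Q| .
\]
\end{thm}

\begin{proof}
Let $n_k(s)$ be the number of singular values of $1_QT^{[2^k]}1_Q$ that exceed $s$.
It vanishes for $s\ge s_0=2\|\nu\|\|T\|$. Fix $0<\varepsilon<q-1$, and let $s<s_0$.
By Theorem~\ref{main} there are $L\in\Ler$ and $\lambda\le Cs^{-\varepsilon}$ with
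$\|T-\lambda L\|\le s/(4\|\nu\|)$. Then $\|(T-\lambda L)^{[2^k]}\|\le s/2$, so
\[
n_k(s)\le2\lambda s^{-1}\big\|1_QL^{[2^k]}1_Q\big\|_{S^1}.
\]
By Lemma~\ref{trace}, $\sum_k2^{kd}n_k(s)\le Cs^{-1-\varepsilon}|Q|$. Multiply by
$qs^{q-1}$ and integrate over $(0,s_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kernel}]
The kernel of $T^{[2^k]}$ is $\kappa(x,y)\chi_k(x-y)$, where
$\chi_k(z)=\chi(2^{-k}z)-\chi(2^{1-k}z)$. For $z\ne0$ we have $\sum_k\chi_k(z)=1$,
and only the terms with $2^k$ comparable to $|z|$ are non-zero. Hence
$\sum_k2^{kd}|\chi_k(z)|^2\ge c|z|^d$. The first statement is thus the case $q=2$ of
Theorem~\ref{carleson}.

For the second, take Carleman's example of a continuous $1$-periodic function $h$
whose Fourier coefficients lie in no $\ell^q$ with $q<2$; see
\cite[Chapter~V]{Zyg59}. Let $T$ have the kernel
$1_{[2,3]}(x)1_{[0,1]}(y)h(x-y)$. Its singular values are the numbers $|\hat h(j)|$,
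so $T\notin S^{3/2}$. On the other hand, $T$ is a finite sum of operators
$1_QT^{[2^k]}1_Q$ with $Q=[0,3]$. By Theorem~\ref{carleson}, $T$ is not
dimension-free.
\end{proof}

\end{document}
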